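\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{On inclusions in a heat conductive body that are invisible in a single set of dynamical boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\it enclosure method} extracts the depth of an inclusion from one heat flux and the
resulting boundary temperature. We show that such data need not determine a {\it scalar}
conductivity, even if it is H\"older continuous and the whole boundary is observed for all time.
In a uniformly heated ball there are compactly supported perturbations of the constant
conductivity, arbitrarily small in $C^{0,1/80}$, which leave the boundary temperature exactly
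unchanged. The same holds for a plane or a point source in an arbitrary body. Hence uniqueness
also fails in fixed angle and point source inverse scattering for $\nabla\cdot\gamma\nabla$,
with all frequencies given. A measurable inclusion of known constant conductivity is not
determined either. For plane and point sources we characterize all invisible scalar
conductivities by a quasilinear wave equation, and deduce that no nontrivial one is H\"older
continuous with exponent greater than $1/3$.

\noindent AMS: 35R30, 80A23, 35L72
\end{abstract}

\section{Introduction}

In thermal imaging a body at rest is heated once, and its surface temperature is recorded.
The record is a function of three variables, two on the surface and one in time. A scalar
conductivity is also a function of three variables. It is therefore natural to expect that one
experiment determines the conductivity, or at least reveals that an inclusion is present.
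In this paper we examine this expectation.

Let $\Omega\subset\R^3$ be a bounded smooth domain with outward unit normal $\nu$, and let
$T>0$. For a heat flux $f$ let $u=u_f$ be the weak solution of
\begin{equation}\label{heat}
\begin{gathered}
u_t-\nabla\cdot\gamma\nabla u=0\ \text{ in }\Omega\times\,]0,T[,\\
\gamma\nabla u\cdot\nu=f\ \text{ on }\partial\Omega\times\,]0,T[,\qquad
u(x,0)=0\ \text{ in }\Omega.
\end{gathered}
\end{equation}
By a {\it conductivity} we always mean a scalar function $\gamma$ with $\gamma>0$ and
$\gamma,1/\gamma\in L^\infty$.

\medskip
\noindent{\bf Inverse Problem.} Fix one nonzero heat flux $f$. Does $u_f$ on
$\partial\Omega\times\,]0,T[$ determine $\gamma$, or at least the inclusion
$D=\{\gamma\ne1\}$?
\medskip

Ikehata and Kawashita \cite{IK} assumed a {\it jump condition}: $\gamma-1$ is uniformly positive
on $D$ or uniformly negative on $D$. They extracted $\mathrm{dist}(D,\partial\Omega)$ from a
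single general flux, for instance $f\equiv1$. With fluxes built from plane and spherical
solutions of $(\triangle-\tau)v=0$ they also extracted the support function of $D$ and the least
and greatest distances from a point to $D$. Their conductivities may be matrices. For matrices
non-uniqueness is elementary, since a radial temperature does not feel the tangential
conductivity. The scalar case is the formally determined one.

Known uniqueness theorems use many inputs or specially chosen ones. Elayyan and Isakov
\cite{EI} determined $D$ and a smooth conductivity inside it from all fluxes. A single input can
be designed to encode infinitely many experiments \cite{KLLY}, and one random flux determines
a conductivity in a finite-dimensional class \cite{ASS}. For one prescribed input and zero
initial data, uniqueness is a long-standing question, best known in its hyperbolic form as the
{\it fixed angle inverse scattering problem}. Rakesh and Salo \cite{RS} determined a smooth
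potential from two opposite plane waves. Oksanen, Rakesh and Salo \cite{ORS} showed that finitely
many plane waves distinguish a smooth metric from the Euclidean one, up to a change of variables.

For the stationary problem with complete data, a recent preprint gives non-uniqueness for bounded
measurable conductivities \cite{O}, while uniqueness holds for H\"older exponents above about
$0.815$ \cite{L}. These results concern the single value $\tau=0$ of the Laplace parameter. A
counterexample to Inverse Problem has to work for all $\tau$ at once.

We construct such counterexamples. To our knowledge they are the first with continuous scalar
conductivities, and one of the two media can be taken homogeneous.

\subsection{Non-uniqueness with a uniform heat flux}

Let $\gamma_0$ be a reference conductivity which equals a constant $k_0$ on a domain $G$ with
$\overline G\subset\Omega$. Fix arbitrary numbers $\eta_0>0$ and $0<k_1<k_0<k_2$. We consider two
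types of conductivities $\gamma$ with $\gamma=\gamma_0$ outside $G$:

\medskip
\noindent(H) $\gamma-\gamma_0$ has compact support in $G$ and
$0<\|\gamma-\gamma_0\|_{C^{0,1/80}}<\eta_0$;

\smallskip
\noindent(M) $\gamma(x)\in\{k_1,k_2\}$ for a.e. $x\in G$.
\medskip

The main result is the following.

\begin{theorem}\label{t1}
Let $\Omega$ be a ball centered at $0$, let $\gamma_0$ be radial, and let $0\notin\overline G$.
For each of the types {\rm(H)} and {\rm(M)} there is a continuum of distinct conductivities
$\gamma$ of that type with the following property. For every $T>0$ and every flux
$f(x,t)=\varphi(t)$ with $\varphi\in L^2(0,T)$, the solutions of \eqref{heat} for $\gamma$ and for
$\gamma_0$ coincide in $(\overline\Omega\setminus G)\times\,]0,T[$.
\end{theorem}

Three choices of $\gamma_0$ answer Inverse Problem in the negative.

\medskip
\noindent$\bullet$ Take $\gamma_0\equiv1$. Then a H\"older continuous inclusion can be
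completely invisible. So can a body $G$ of any shape, made of two prescribed materials. For
$f\equiv1$ the integral in the depth formula \cite[(1.4)]{IK} then vanishes up to
$O(e^{-\tau T/2})$, so the sign in the jump condition is essential.

\smallskip
\noindent$\bullet$ Take $\gamma_0=1+(k_0-1)\chi_D$, where $D\supset G$ is a concentric ball and
$k_0\neq1$, and use (H) with $\eta_0<|k_0-1|$. The jump condition holds, but the H\"older
continuous conductivity inside $D$ is not determined.

\smallskip
\noindent$\bullet$ Take a concentric shell as $G$, let $\gamma_0=1$ outside $G$, and use (M)
with $\{k_1,k_2\}=\{1,k\}$. Then for every known $k\ne1$ there is a continuum of measurable sets
$D\subset G$ for which the conductivities $1+(k-1)\chi_D$ are distinct and give the same data.

\subsection{Two results with special heat fluxes}

Now let $\Omega$ be arbitrary and $\gamma_0\equiv1$. We consider a plane source and a point source:
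\begin{align*}
\text{(P)}\quad&s_0(x)=d-x\cdot\omega,& u_0(x,t)&=(4\pi t)^{-1/2}e^{-s_0(x)^2/4t},\\
\text{(S)}\quad&s_0(x)=|x-y|,& u_0(x,t)&=(4\pi t)^{-3/2}e^{-s_0(x)^2/4t}.
\end{align*}
Here $\omega\in S^2$, $d\in\R$ and $y\in\R^3$. If $s_0>0$ on $\overline\Omega$, then $u_0$ solves
\eqref{heat} for $\gamma\equiv1$ and
\begin{equation}\label{flux}
f=\partial u_0/\partial\nu .
\end{equation}

\begin{theorem}\label{t2}
Let $s_0$ be as in {\rm(P)} or {\rm(S)}, with $s_0>0$ on $\overline G$. For each of the types
{\rm(H)} and {\rm(M)} there is a conductivity $\gamma$ on $\R^3$ of that type such that:

{\rm(i)} for every $\tau\in\mathbb C$ and every solution $v$ of $(\triangle-\tau)v=0$ in
$\{s_0>0\}$ which depends only on $s_0$, there is a solution of
$(\nabla\cdot\gamma\nabla-\tau)V=0$ in $\{s_0>0\}$ with $V=v$ outside $G$;

{\rm(ii)} if $s_0>0$ on $\overline\Omega$ and $f$ is given by \eqref{flux}, then $u_f=u_0$ on
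$\partial\Omega\times\,]0,T[$ for every $T$.
\end{theorem}

For $\tau<0$, part (i) says that the plane wave with direction $\omega$, or the spherical wave
from $y$, has zero scattered field at every frequency. For $\tau>0$ it applies to each of the
three special solutions used in Theorems 1.2--1.4 of \cite{IK}.

All these examples come from one nonlinear equation. Put
\begin{equation}\label{sigma0}
\begin{aligned}
\sigma_0&=s_0,& A(r)&=k_0&&\text{in case (P)},\\
\sigma_0&=s_0^3/3,& A(r)&=k_0(3r)^{4/3}&&\text{in case (S)}.
\end{aligned}
\end{equation}
Then $A(\sigma_0)=k_0|\nabla\sigma_0|^2$, and $\sigma_0$ solves
\begin{equation}\label{main}
\nabla\cdot F(\nabla\sigma)=0,\qquad F(p)=\frac{p}{|p|^2},
\end{equation}
in $\{s_0>0\}$. This is a quasilinear wave equation whose time direction is $\nabla\sigma$. The
third result shows that it describes {\it all} conductivities which are invisible for
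\eqref{flux}, and that low regularity is necessary for them.

\begin{theorem}\label{t3}
Let $k_0=1$, let $s_0>0$ on $\overline\Omega$, and let $f$ be given by \eqref{flux}. Let $\gamma$
be a conductivity equal to $1$ near $\partial\Omega$, and fix $T>0$. The following are equivalent:

{\rm(a)} $u_f=u_0$ on $\partial\Omega\times\,]0,T[$;

{\rm(b)} $\gamma=A(\sigma)/|\nabla\sigma|^2$ for a positive Lipschitz weak solution $\sigma$ of
\eqref{main} in $\Omega$ which equals $\sigma_0$ near $\partial\Omega$.

\noindent If they hold and $\gamma\in C^{0,\alpha}(\overline\Omega)$ with $\alpha>1/3$, then
$\gamma\equiv1$.
\end{theorem}

\subsection{Construction of the paper}

Theorems \ref{t1} and \ref{t2} are proved in Section 2. An identity in Subsection 2.2 reduces
them to two lemmas on non-uniqueness for \eqref{main}, which are stated in Subsection 2.3.

The first lemma is proved in Subsection 2.4 by an iteration in the manner of Nash \cite{N} and of
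De Lellis and Sz\'ekelyhidi \cite{DS}. (See \cite{CVY} for non-unique continuous solutions of
certain hyperbolic systems on the line.) The obstacle specific to \eqref{main} is that each wave
produces a resonant second harmonic as large as the error which the wave is meant to remove. We
distribute the amplitude over many directions of the characteristic cone. Different directions
do not resonate, and random phases, as in \cite{SZ}, make the sum of the second harmonics
uniformly small. The second lemma is proved in Subsection 2.5. It adapts the two-well
construction of M\"uller and \v Sver\'ak \cite{MS} and uses Kirchheim's form of the Baire category
method \cite{K}.

Theorem \ref{t3} is proved in Section 3. Its last step uses the commutator argument of
Constantin, E and Titi \cite{CET}. Four elementary claims are proved in Appendix.

\section{Hiding inclusions}

\subsection{Preliminaries about the direct problem}

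Weak solutions of \eqref{heat} are understood as in \cite[Subsection 2.1]{IK}. If $f$ is given
for all $t>0$ and is bounded or square integrable, then the energy estimate shows that $u_f$
grows at most exponentially. For large $\tau$ the transform
$\hat u=\int_0^\infty e^{-\tau t}u_f\,dt$ is the unique solution of
\begin{equation}\label{neu}
(\nabla\cdot\gamma\nabla-\tau)\hat u=0\ \text{ in }\Omega,\qquad
\gamma\nabla\hat u\cdot\nu=\hat f\ \text{ on }\partial\Omega .
\end{equation}
By uniqueness for the Laplace transform, it suffices to compare solutions of \eqref{neu}.

We write $(b\otimes\xi)x=(\xi\cdot x)b$ and $(DV)_{ij}=\partial_jV_i$.

\subsection{A basic identity}

\begin{proposition}\label{p1}
Let $\sigma$ be a locally Lipschitz weak solution of \eqref{main} in an open set, with
$|\nabla\sigma|$ locally bounded below. On an interval containing the range of $\sigma$, let $A$
be a positive function with $A,1/A\in L^\infty_{\rm loc}$, and let $U$ solve $(AU')'=\tau U$. Then
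\[
(\nabla\cdot\gamma\nabla-\tau)\,U(\sigma)=0,\qquad\text{where }
\gamma=\frac{A(\sigma)}{|\nabla\sigma|^2}.
\]
\end{proposition}

\begin{proof}
Both $U$ and $AU'$ are locally Lipschitz. By the coarea formula the preimage of a null set under
$\sigma$ is a null set, so the chain rule holds a.e. Thus
$\gamma\nabla(U(\sigma))=(AU')(\sigma)F(\nabla\sigma)$. By \eqref{main} the divergence of this
field is $(AU')'(\sigma)\,\nabla\sigma\cdot F(\nabla\sigma)=\tau U(\sigma)$.
\end{proof}

The point is that $\gamma$ does not depend on $\tau$ or $U$.

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}

Let $\sigma_0$ and $A$ be given by \eqref{sigma0}, with $s_0>0$ on $\overline G$. We call $\sigma$
{\it admissible} if
\begin{itemize}
\item $\sigma-\sigma_0$ is Lipschitz on $\R^3$ and vanishes outside $G$;
\item $\sigma(G)\subset\sigma_0(\overline G)$, and $|\nabla\sigma|$ has a positive lower bound
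a.e. in $G$;
\item $\sigma$ is a weak solution of \eqref{main} in $\{s_0>0\}$.
\end{itemize}
The two key lemmas are proved in the next subsections.

\begin{lemma}\label{l1}
There are admissible $\sigma\ne\sigma_0$ such that $\sigma-\sigma_0$ has compact support in $G$
and is arbitrarily small in $C^{1,1/80}$.
\end{lemma}

\begin{lemma}\label{l2}
There is an admissible $\sigma$ such that $A(\sigma)/|\nabla\sigma|^2\in\{k_1,k_2\}$ a.e. in $G$.
\end{lemma}

Take $\sigma$ from either lemma, and set $\gamma=A(\sigma)/|\nabla\sigma|^2$ in $G$ and
$\gamma=\gamma_0$ elsewhere. Lemma \ref{l2} gives type (M). Lemma \ref{l1} gives type (H), provided
that $\gamma\ne\gamma_0$. To check this, apply Proposition \ref{p1} with $\tau=0$ and $U'=1/A$. If
$\gamma=\gamma_0$, then $U(\sigma)-U(\sigma_0)$ is harmonic and compactly supported in $G$. This
forces $\sigma=\sigma_0$, a contradiction.

A solution $v$ as in Theorem \ref{t2}(i) has the form $U(\sigma_0)$ with $(AU')'=\tau U$. By
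Proposition \ref{p1}, $V=U(\sigma)$ has the required properties. Part (ii) follows by applying
(i) to $v=\hat u_0$, since then $V$ solves \eqref{neu}.

For Theorem \ref{t1} use case (S) with $y=0$. Outside the interval $\sigma_0(G)$, redefine $A$ so
that $A(\sigma_0)=\gamma_0|\nabla\sigma_0|^2$ throughout $\Omega\setminus\{0\}$. Let $\tau>0$. The
solution of \eqref{neu} for $\gamma_0$ with Neumann datum $1$ is positive and radial. It thus has
the form $U(\sigma_0)$, where $(AU')'=\tau U$ and $U$ is strictly increasing. By Proposition
\ref{p1}, the solution for $\gamma$ is $U(\sigma)$, and the two agree outside $G$. Extend
$\varphi$ by zero, multiply by $\hat\varphi(\tau)$, and invert the Laplace transform. This proves
that the temperatures coincide.

Finally, $\gamma$ is not radial. Otherwise $U(\sigma)$, and hence $\sigma$, would be radial. Then
$F(\nabla\sigma)$ would be a radial divergence-free field equal to $F(\nabla\sigma_0)$ near
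$\partial\Omega$, which gives $\sigma=\sigma_0$ and $\gamma=\gamma_0$. If $G$ is a concentric
shell, the rotations of $\gamma$ therefore already form a continuum. For general $G$, choose
countably many disjoint balls $B_1,B_2,\dots$ which cover $G$ up to a null set. Changes
$\sigma-\sigma_0$ made in disjoint balls can be added when their gradients obey uniform bounds,
since they do not interact.

For type (H), use only one ball $B_1$, and inside a compact part of it choose infinitely many
disjoint balls carrying perturbations with sufficiently small summable norms. Each nonempty
subfamily gives a different $\gamma$. For type (M), we shall see that Lemma \ref{l2} has at least
two different solutions in each $B_i$, with bounds independent of $i$. They give different
conductivities, because for $U'=1/A$ the function $U(\sigma)$ is the unique solution of a
Dirichlet problem for $\nabla\cdot\gamma\nabla$ in $B_i$. Choosing one of the two in each ball
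gives a continuum. \hfill$\Box$

\subsection{Proof of Lemma \ref{l1}}

A {\it pair} $(\sigma,Y)$ consists of a smooth function and a smooth vector field with
\[
\nabla\cdot Y=0,\qquad Y\cdot\nabla\sigma=1 .
\]
Its {\it defect} $R=Y-F(\nabla\sigma)$ is orthogonal to $\nabla\sigma$. If $R=0$, then $\sigma$
solves \eqref{main}. An example is $(\sigma_0,Y_0)$ with $Y_0=F(\nabla\sigma_0)$. The pull-back of
a pair by a volume-preserving diffeomorphism $\Phi$,
\[
\sigma'=\sigma\circ\Phi,\qquad Y'=(D\Phi)^{-1}\,Y\circ\Phi,
\]
is again a pair.

Our diffeomorphisms will be time-one maps of sums of the following fields. For a cut-off function
$\eta$, a phase $\theta=\lambda\xi\cdot x+\vartheta$ and a constant vector $b$ with $b\cdot\xi=0$,
define the divergence-free field
\[
W[\eta,b,\theta]=\frac1{\lambda^{2}}\nabla\times\Big(\eta\cos\theta\,\frac{\xi\times b}{|\xi|^2}\Big)
=\frac{\eta\sin\theta}{\lambda}\,b+\frac{\cos\theta}{\lambda^2}\,
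\nabla\eta\times\frac{\xi\times b}{|\xi|^2}.
\]
If $|D^j\eta|\le C\ell^{-j}$ for $j\le4$, $|\xi|\le C$ and $\lambda\ell\ge1$, then
\begin{equation}\label{W}
\big|D^jW-\lambda^{-1}\eta\,b\otimes D^j\sin\theta\big|\le
\frac{C'\lambda^{j-1}|b|}{\lambda\ell|\xi|},\qquad0\le j\le3 .
\end{equation}

The following proposition is one step of the iteration.

\begin{proposition}\label{p2}
There is an absolute constant $\delta_*>0$ with the following property. Let
$0<\delta\le\delta_*$ and $L\ge1$, and let $e_*$ be a unit vector. Let $(\sigma,Y)$ be a pair in
a ball $B$ such that
\[
|\nabla\sigma-e_*|\le\tfrac12,\qquad|D^2\sigma|+|DY|\le L,\qquad|R|\le\delta .
\]
Assume that $R=0$ outside a compact set $K\subset B$ with $\mathrm{dist}(K,\partial B)>\delta$.
Then there is a volume-preserving diffeomorphism, equal to the identity outside the
$\delta$-neighbourhood of $K$, for which the pull-back satisfies
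\[
|\sigma'-\sigma|\le\delta^2,\quad|\nabla\sigma'-\nabla\sigma|\le\delta^{2/5},\quad
|R'|\le\delta^{25/24},\quad|D^2\sigma'|+|DY'|\le L\delta^{-5/4}.
\]
\end{proposition}

\begin{proof}
All constants below are absolute. Put
\[
\epsilon=\delta^{1/20},\qquad N=\lceil\epsilon^{-2}\rceil,\qquad
\ell=\epsilon^{21}/L,\qquad\lambda=\epsilon^{-12}/\ell .
\]
Write $p=\nabla\sigma$, $e=p/|p|$ and $\Pi=I-e\otimes e$. Over distances $O(\ell)$ the quantities
$p,e,\Pi,Y,R$ vary by $O(\epsilon^{21})$.

\medskip
\noindent{\it Step 1. The principal waves.}
Choose $\chi\in C_0^\infty(]-1,1[^3)$ with $\sum_{m\in\mathbb Z^3}\chi(x-m)^2=1$, and put
$\chi_m(x)=\chi(x/\ell-m)$. We keep only those $m$ for which $\mathrm{supp}\,\chi_m$ meets $K$.
Then $\sum\chi_m^2=1$ on $K$, and the supports lie within distance $4\ell<\delta$ of $K$. Let
$p_m,e_m,\Pi_m,R_m$ be the values at the point $\ell m$.

Label the eight classes of $\mathbb Z^3$ modulo $2$ by $c(m)\in\{0,\dots,7\}$. Our waves are
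indexed by $I=(m,j)$, where $0\le j<8N$ and $j\equiv c(m)$ modulo $8$. We write $\chi_I=\chi_m$,
$e_I=e_m$ and $\Pi_I=\Pi_m$. We write $I\sim J$ if $I\ne J$ and the supports of $\chi_I$ and
$\chi_J$ meet. In that case $I$ and $J$ have different values of $j$.

Fix an orthonormal basis $t_1(e),t_2(e)$ of $e^\perp$ which depends smoothly on $e$ in the
hemisphere $e\cdot e_*>0$. Define
\begin{gather*}
n_I=\cos\frac{2\pi j}{8N}\,t_1(e_m)+\sin\frac{2\pi j}{8N}\,t_2(e_m),\qquad
\mu_I=1+\frac j{8N},\\
\xi_I=\mu_I(e_m+n_I),\qquad b_I=\frac{e_m-n_I}{\mu_I},\qquad
a_I=\Big(\frac{4\delta-2|p_m|R_m\cdot n_I}{N}\Big)^{1/2}.
\end{gather*}
Then $b_I\cdot\xi_I=0$ and $\delta/N\le a_I^2\le7\delta/N$. For fixed $m$ the $N$ vectors $n_I$
are equally spaced, so $\sum_jn_I=0$ and $\sum_jn_I\otimes n_I=\frac N2\Pi_m$. Hence
\begin{equation}\label{mean}
\sum_ja_I^2n_I=-|p_m|R_m .
\end{equation}
Let $\theta_I=\lambda\xi_I\cdot x+\vartheta_I$.

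\begin{claim}\label{c1}
The constants $\vartheta_I$ can be chosen so that, for every $m$,
\[
\Big|\sum_ja_I^2\cos(2\theta_I)\,n_I\Big|\le C\epsilon^{21}|\log\epsilon|^{1/2}
\quad\text{on }\mathrm{supp}\,\chi_m .
\]
\end{claim}

Set $V_1=\sum_IW[\chi_I,a_Ib_I,\theta_I]$. At most $8N$ terms are present at any point. In Step 3
we shall define a second field $V_2$. The two fields satisfy
\begin{equation}\label{V}
|D^jV_1|\le C\lambda^{j-1}\epsilon^{9},\qquad|D^jV_2|\le C\lambda^{j-1}\epsilon^{12},
\qquad0\le j\le3 .
\end{equation}
For $V_1$ this follows from \eqref{W} and $(N\delta)^{1/2}\le C\epsilon^9$. Let $\Phi$ be the
time-one map of $V_1+V_2$, and put $H=D\Phi-I$.

\medskip
\noindent{\it Step 2. Expansion of the new defect.}

\begin{claim}\label{c2}
If $|D^jV|\le\lambda^{j-1}a$ for $0\le j\le3$ and $a\le1$, then the time-one map $\Phi$ of $V$
satisfies $|\Phi(x)-x|\le a/\lambda$, $|D^2\Phi|\le C\lambda a$ and
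\[
D\Phi=I+DV+\tfrac12D\big((V\cdot\nabla)V\big)+O(a^3).
\]
\end{claim}

Put $M=D((V_1\cdot\nabla)V_1)=O(\epsilon^{18})$. Claim \ref{c2} and \eqref{V} give
\begin{equation}\label{H}
H=DV_1+DV_2+\tfrac12M+O(\epsilon^{21})=DV_1+O(\epsilon^{12}).
\end{equation}
Since $|\Phi(x)-x|\le\ell$, we have
\[
R'=(I+H)^{-1}\big(F(p)+R\big)-F(p+H^Tp)+O(\epsilon^{21}),
\]
with all quantities evaluated at $x$. For small $w$,
\[
\Pi F(e+w)=\Pi w-2(w\cdot e)\Pi w+O(|w|^3).
\]
Since $F$ is homogeneous of degree $-1$, it follows that
\[
|p|\,\Pi R'=|p|R+\Pi\big[-(H+H^T)e+H^2e+2(e\cdot He)H^Te\big]+O(\epsilon^{21}).
\]
We insert \eqref{H}. The choice of $b_I$ and $\xi_I$ gives
$(b_I\otimes\xi_I+\xi_I\otimes b_I)e_I=2e_I$. Hence, by \eqref{W},
\[
\Pi(DV_1+DV_1^T)e=O(\epsilon^9\epsilon^{21}+\epsilon^9\epsilon^{12})=O(\epsilon^{21}).
\]
Thus
\begin{equation}\label{R1}
|p|\,\Pi R'=|p|R+S-\Pi(DV_2+DV_2^T)e+O(\epsilon^{21}),
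\end{equation}
where
\[
S=\Pi\big[-\tfrac12(M+M^T)e+(DV_1)^2e+2(e\cdot DV_1e)DV_1^Te\big].
\]

The expression $S$ is quadratic in $V_1$, so it is a sum over ordered pairs $(I,J)$. In each term
we replace the waves and their derivatives by the leading parts in \eqref{W}, and $e,\Pi$ by
$e_I,\Pi_I$. The total error is $O(\epsilon^{18}\epsilon^{12})$. Each term becomes $\chi_I\chi_J$
times a combination of $\cos\theta_I\cos\theta_J$ and $\sin\theta_I\sin\theta_J$, with constant
coefficients in $e_I^\perp$ of size $O(\delta/N)$.

For $I=J$ the first two parts of $S$ give zero, because $b_I\cdot\xi_I=0$. The third gives
$2\chi_I^2a_I^2\cos^2\theta_I\,n_I$. Therefore
\begin{equation}\label{S}
S=\sum_I\chi_I^2a_I^2(1+\cos2\theta_I)n_I
+\sum_{I\sim J}\sum_\pm\chi_I\chi_JE^\pm_{IJ}\cos(\theta_I\pm\theta_J)+O(\epsilon^{21}),
\end{equation}
with constant vectors $E^\pm_{IJ}\perp e_I$ such that $|E^\pm_{IJ}|\le C\delta/N$.

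\medskip
\noindent{\it Step 3. Removal of the interactions.}

\begin{claim}\label{c3}
Let $I\sim J$ and $\xi=\xi_I\pm\xi_J$. Then $|\xi|\ge c/N$. For every $E\perp e_I$ there is a
vector $b$ with
\[
b\cdot\xi=0,\qquad\Pi_I(b\otimes\xi+\xi\otimes b)e_I=E,\qquad|b|\le CN^3|E| .
\]
\end{claim}

Let $b^\pm_{IJ}$ correspond to $E^\pm_{IJ}$, and set
\[
V_2=\sum_{I\sim J}\sum_\pm W[\chi_I\chi_J,\,b^\pm_{IJ},\,\theta_I\pm\theta_J].
\]
At any point there are $O(N^2)$ terms, and their amplitudes add up to
$O(N^4\delta)=O(\epsilon^{12})$. The factor $1/(\lambda\ell|\xi|)$ in \eqref{W} is
$O(\epsilon^{10})$. So $V_2$ satisfies \eqref{V}, and $\Pi(DV_2+DV_2^T)e$ equals the second sum
in \eqref{S} up to $O(\epsilon^{22})$.

\medskip
\noindent{\it Step 4. Conclusion.}
Since $R=0$ outside $K$, we have $R=\sum_m\chi_m^2R$. Combining \eqref{mean}, \eqref{R1} and
\eqref{S}, we obtain
\[
|p|\,\Pi R'=\sum_m\chi_m^2\Big(|p|R-|p_m|R_m+\sum_ja_I^2\cos(2\theta_I)n_I\Big)+O(\epsilon^{21}).
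\]
By Claim \ref{c1} this is $O(\epsilon^{21}|\log\epsilon|^{1/2})$. The vector $R'$ is orthogonal to
$\nabla\sigma'=p+O(\epsilon^9)$, so $|R'|\le2|\Pi R'|$. Since $\lambda=L\epsilon^{-33}$, Claim
\ref{c2} also gives
\[
|\sigma'-\sigma|\le C\epsilon^{42},\qquad
|D^2\sigma'|+|DY'|\le C(L+\lambda\epsilon^9)\le CL\epsilon^{-24}.
\]
As $\delta=\epsilon^{20}$, all four assertions hold when $\delta_*$ is small.
\end{proof}

We now prove Lemma \ref{l1}. Equation \eqref{main} is invariant under multiplication of $\sigma$
by a constant. We may therefore assume that $|\nabla\sigma_0-e_*|\le1/4$ in a small ball $B$ with
$\overline B\subset G$.

Fix a smooth divergence-free field supported in the concentric ball of half the radius, and not
everywhere orthogonal to $\nabla\sigma_0$. Let $(\sigma_1,Y_1)$ be the pull-back of
$(\sigma_0,Y_0)$ by its flow at a small time $t>0$. Then
\[
\|\sigma_1-\sigma_0\|_{C^2}+\|Y_1-Y_0\|_{C^1}+\sup|R_1|\le C_0t,\qquad
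\sup|\sigma_1-\sigma_0|\ge c_0t .
\]
Put $\delta_1=C_0t$, $\delta_{q+1}=\delta_q^{25/24}$ and $L_q=\delta_q^{-30}$, so that
$L_{q+1}=L_q\delta_q^{-5/4}=\delta_q^{-125/4}$. For small $t$ the sum $\sum\delta_q$ is less than
half the radius of $B$, and $C_0t+\sum\delta_q^{2/5}<1/4$. Proposition \ref{p2} then applies
inductively. It yields pairs $(\sigma_q,Y_q)$ with $|R_q|\le\delta_q$, equal to $(\sigma_0,Y_0)$
outside a fixed compact subset of $B$.

By interpolation,
\[
\|\sigma_{q+1}-\sigma_q\|_{C^{1,\alpha}}\le C\delta_q^{\frac25(1-\alpha)-\frac{125}4\alpha},
\]
and the exponent is positive for $\alpha=1/80$. So $\sigma_q$ converges in $C^{1,1/80}$ to a
function $\sigma$, and $\|\sigma-\sigma_0\|_{C^{1,1/80}}\to0$ as $t\to0$. The divergence-free
fields $Y_q=F(\nabla\sigma_q)+R_q$ converge uniformly to $F(\nabla\sigma)$, which proves
\eqref{main}. Each $\sigma_q$ has the same range on $B$ as $\sigma_0$, so $\sigma$ is admissible.
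Finally $|\sigma-\sigma_1|\le\sum\delta_q^2\le Ct^2$, and hence $\sigma\ne\sigma_0$ for small $t$.
\hfill$\Box$

\subsection{Proof of Lemma \ref{l2}}

To a pair $(\sigma,Y)$ we associate
\[
P=A(\sigma)^{-1/2}\nabla\sigma,\qquad Z=A(\sigma)^{1/2}Y,\qquad
g=k_1+k_2-|Z|^2-k_1k_2|P|^2 .
\]
The set
\[
\mathcal U=\big\{(P,Z)\ \big|\ P\cdot Z=1,\ \ g>2\sqrt{k_1k_2}\,|P\times Z|\big\}
\]
is bounded and relatively open in $\{P\cdot Z=1\}$. The pair $(\sigma_0,Y_0)$ has $Z=k_0P$ and
$g=(k_2-k_0)(k_0-k_1)/k_0>0$, so its values lie in $\mathcal U$.

\begin{claim}\label{c4}
There is $c=c(k_1,k_2)>0$ such that for each $(P,Z)\in\mathcal U$ one can find $b,\xi$ with
$b\cdot\xi=0$, $b\cdot P=1$, $|\xi|\ge c$ and
\[
\big((I+t\,b\otimes\xi)^TP,\ (I+t\,b\otimes\xi)^{-1}Z\big)\in\mathcal U\qquad\text{for }|t|\le cg .
\]
\end{claim}

Let $\mathcal X_0$ be the set of pull-backs of $(\sigma_0,Y_0)$ by volume-preserving
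diffeomorphisms compactly supported in $G$ for which $(P,Z)\in\mathcal U$ throughout $G$. We
identify a pair with $z=(\nabla\sigma,Y)\in L^2(G;\R^6)$. First we show that every
$z\in\mathcal X_0$ is the weak limit, as $\lambda\to\infty$, of elements
$z^\lambda\in\mathcal X_0$ with
\begin{equation}\label{osc}
\liminf_{\lambda\to\infty}\|z^\lambda-z\|_{L^2}^2\ge c_1\int_Gg^2dx,
\end{equation}
where $c_1>0$ does not depend on $z$.

For $x_0\in G$ take $b,\xi$ from Claim \ref{c4} at $x_0$, and put $t_0=cg(x_0)$. By continuity, on
every sufficiently small ball about $x_0$ the transformed values with $|t|\le t_0$ stay in a
compact subset of $\mathcal U$, while $b\cdot P\ge1/2$ and $g\le2g(x_0)$. Let $0\le\eta\le1$ be
supported in such a ball and equal to $1$ on half of its volume. Let $\Phi$ be the time-one map
of $W[\eta,t_0b,\theta]$, where $\theta=\lambda\xi\cdot x$.

Since $b\cdot\xi=0$, both $x$ and $\theta$ change by $O(1/\lambda)$ along the trajectories, and
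$(b\otimes\xi)^2=0$. Thus
\[
\Phi(x)=x+O(1/\lambda),\qquad D\Phi=I+t_0\eta\cos\theta\;b\otimes\xi+O(1/\lambda).
\]
For large $\lambda$ the pull-back belongs to $\mathcal X_0$, and it converges weakly to $z$. The
gradient of $\sigma$ changes by $t_0\eta\cos\theta\,(b\cdot\nabla\sigma)\xi+O(1/\lambda)$. By
Vitali's covering theorem, finitely many disjoint balls of this kind carry half of
$\int_Gg^2dx$. Performing the change in all of them gives \eqref{osc}.

The weak closure $\mathcal X$ of $\mathcal X_0$ is a compact metrizable space. The identity map
from $\mathcal X$ to $L^2$ with the norm topology is the pointwise limit of continuous
finite-rank projections. By Baire's theorem its points of continuity are dense. By \eqref{osc},
$\mathcal X$ has more than one point, so there are at least two points of continuity.

Let $z$ be one of them, and let $z_n\in\mathcal X_0$ converge weakly to $z$. By \eqref{osc} there
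are $z_n'\in\mathcal X_0$, also converging weakly to $z$, such that
\[
\|z_n'-z_n\|_{L^2}^2\ge c_1\int_Gg_n^2dx-\frac1n .
\]
Both sequences converge in norm, so $g_n\to0$ in $L^2(G)$. The functions $\sigma_n-\sigma_0$,
extended by zero, are uniformly Lipschitz and converge uniformly. The limit $(\sigma,Y)$ thus
satisfies $P\cdot Z=1$, $P\times Z=0$ and $g=0$ a.e. in $G$.

The first two relations give $Z=\gamma P$, where $\gamma=|P|^{-2}=A(\sigma)/|\nabla\sigma|^2$.
That is, $Y=F(\nabla\sigma)$. The third reads $\gamma+k_1k_2/\gamma=k_1+k_2$, so
$\gamma\in\{k_1,k_2\}$. The field $Y$, extended by $Y_0$, is a limit of divergence-free fields.
Hence $\sigma$ is admissible. Different points of continuity give different $\sigma$, so we have
at least two solutions, as used in Subsection 2.3. \hfill$\Box$

\section{Proof of Theorem \ref{t3}}

That (b) implies (a) follows from Proposition \ref{p1}, as in Subsection 2.3. We assume (a) and
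extend $\gamma$ by $1$ to $\R^3$. We use the maximum principle, the $L^\infty$ bound, the Harnack
inequality and the $C^{1,\alpha}$ estimate for weak solutions from \cite[Chapter 8]{GT}.

\subsection{From a finite time interval to all frequencies}

Extend $z=u_f-u_0$ by zero outside $\Omega$. Since $u_f$ and $u_0$ have the same temperature and
flux on the boundary, $z$ is the weak solution of
\[
z_t+\mathcal Lz=q(t)\ \text{ in }\R^3\times\,]0,T[,\qquad z(0)=0,
\]
where $\mathcal L=-\nabla\cdot\gamma\nabla$ and $q=\nabla\cdot((\gamma-1)\nabla u_0)$. Therefore
\[
z(t)=t\int_0^1e^{-(1-r)t\mathcal L}q(rt)\,dr .
\]
The operator $\mathcal L$ is nonnegative and self-adjoint in $H^{-1}(\R^3)$, equipped with the
norm induced by $\mathcal L+1$. Since $s_0>0$ on $\overline\Omega$, the $H^{-1}$-valued function
$q$ is bounded and holomorphic in $|\arg t|<\pi/4$. The formula thus continues $z$ analytically to
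all $t>0$, with norm $O(t)$, and the continuation vanishes outside $\overline\Omega$.

Consequently $\hat z=(\mathcal L+\tau)^{-1}\hat q\in H^1(\R^3)$ vanishes outside
$\overline\Omega$ for every $\tau>0$. It is real analytic near $\partial\Omega$, where $\gamma=1$.
So it vanishes in a neighbourhood of $\partial\Omega$ which is independent of $\tau$.

Put $\kappa=\sqrt\tau$, and let $w_0=1$ in case (P) and $w_0=1/s_0$ in case (S). Then $\hat u_0$
is a positive multiple of $w_0e^{-\kappa s_0}$. We have shown that for every $\kappa>0$ there is
$V_\kappa\in H^1(\Omega)$ with
\begin{equation}\label{Vk}
\nabla\cdot\gamma\nabla V_\kappa=\kappa^2V_\kappa\ \text{ in }\Omega,\qquad
V_\kappa=w_0e^{-\kappa s_0}\ \text{ near }\partial\Omega .
\end{equation}

\subsection{The phase is independent of the frequency}

Let $w$ and $w_1$ solve $\nabla\cdot\gamma\nabla w=\nabla\cdot\gamma\nabla w_1=0$ in $\Omega$, with
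boundary values $w_0$ and $w_0s_0$. The functions $w$, $w_1$ and $V_\kappa$ are bounded and have
positive lower bounds. Put
\[
s=\frac{w_1}{w},\qquad\psi_\kappa=-\frac1\kappa\log\frac{V_\kappa}{w}.
\]
The Dirichlet Green operator of $\nabla\cdot\gamma\nabla$ is bounded on the Banach algebra
$H^1(\Omega)\cap L^\infty(\Omega)$. Hence $V_\kappa=w-\kappa w_1+O(\kappa^2)$ in this algebra, and
$\psi_\kappa\to s$ in $H^1(\Omega)$ as $\kappa\to0$. By \eqref{Vk}, $w=w_0$ and
$\psi_\kappa=s=s_0$ near $\partial\Omega$.

The quotient rule gives, in the weak sense,
\begin{equation}\label{psi}
\nabla\cdot(w^2\gamma\nabla s)=0,\qquad
\nabla\cdot(w^2\gamma\nabla\psi_\kappa)=\kappa w^2\big(\gamma|\nabla\psi_\kappa|^2-1\big).
\end{equation}
Near $\partial\Omega$ the field $w^2\gamma\nabla\psi_\kappa$ equals $w_0^2\nabla s_0$. The latter
is divergence free in $\Omega$, so its total flux is zero. Integrating the second equation gives
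\[
\int_\Omega w^2\gamma|\nabla\psi_\kappa|^2dx=\int_\Omega w^2dx\qquad\text{for every }\kappa>0 .
\]
Letting $\kappa\to0$, we see that $s$ has the same weighted energy. By the first equation in
\eqref{psi}, $s$ is the unique minimizer of this energy among functions with boundary value
$s_0$. Hence $\psi_\kappa=s$ for every $\kappa$, and \eqref{psi} yields
\[
\gamma|\nabla s|^2=1\quad\text{a.e. in }\Omega .
\]
In particular $s$ is Lipschitz.

In case (P) we have $w=1$, and $\sigma=s$ satisfies $F(\nabla\sigma)=\gamma\nabla s$. In case (S)
we have $w_1=1$, so $w=1/s$, and $\sigma=s^3/3$ satisfies $F(\nabla\sigma)=w^2\gamma\nabla s$. In
both cases \eqref{psi} gives \eqref{main}, and $\gamma=A(\sigma)/|\nabla\sigma|^2$. This proves (b).

\subsection{Rigidity above the exponent $1/3$}

Let $\gamma\in C^{0,\alpha}$, where we may assume $1/3<\alpha<1$. Then $w,w_1\in C^{1,\alpha}$, so
$p=\nabla\sigma$ belongs to $C^{0,\alpha}$ and does not vanish. Define
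\[
\mathcal T(p)=\frac{p\otimes p}{|p|^2}-(\log|p|)\,I .
\]
Every smooth nonvanishing gradient field $\tilde p$ satisfies
$\nabla\cdot\mathcal T(\tilde p)=\tilde p\;\nabla\cdot F(\tilde p)$.

Let a subscript $\epsilon$ denote mollification. Locally in $\Omega$ we have
$Dp_\epsilon=O(\epsilon^{\alpha-1})$, and Taylor's formula for $F$ at $p_\epsilon(x)$ gives
$F(p_\epsilon)-F(p)_\epsilon=O(\epsilon^{2\alpha})$. Since $F(p)_\epsilon$ is divergence free,
for $\zeta\in C_0^\infty(\Omega;\R^3)$ we obtain
\[
\int_\Omega\mathcal T(p_\epsilon):D\zeta\,dx
=\int_\Omega\nabla(\zeta\cdot p_\epsilon)\cdot\big(F(p_\epsilon)-F(p)_\epsilon\big)dx
=O(\epsilon^{3\alpha-1}).
\]
Thus $\nabla\cdot\mathcal T(p)=0$. The same holds for $\mathcal T(\nabla\sigma_0)$. The difference
of the two tensors has compact support in $\Omega$, so it can be tested against any smooth field.

Take $\zeta=x-3(x\cdot\omega)\omega$ in case (P) and $\zeta=(x-y)/|x-y|^3$ in case (S). In both
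cases $D\zeta=\beta\,(I-3\nabla s_0\otimes\nabla s_0)$ with a positive function $\beta$. This
matrix has zero trace, so the logarithms drop out:
\[
0=\int_\Omega\big(\mathcal T(p)-\mathcal T(\nabla\sigma_0)\big):D\zeta\,dx
=3\int_\Omega\beta\Big(1-\frac{(p\cdot\nabla s_0)^2}{|p|^2}\Big)dx .
\]
Hence $p$ is parallel to $\nabla s_0$, and $F(p)=\mu F(\nabla\sigma_0)$ for a continuous function
$\mu$. Both fields are divergence free, so $\mu$ is constant along the integral curves of
$\nabla s_0$. These are straight segments which reach $\partial\Omega$, where $\mu=1$. Therefore
$\sigma=\sigma_0$ and $\gamma\equiv1$. \hfill$\Box$

\section{Conclusion and open problems}

One heat flux and the complete record of the boundary temperature need not determine a scalar
conductivity, although the numbers of variables agree. The failure occurs for the most common
inputs: uniform heating of a ball, a plane source and a point source. For the last two,
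invisibility of an inclusion is equivalent to non-uniqueness of weak solutions of \eqref{main}.
It depends on regularity in the same way as in Onsager's problem for the Euler equations:

\medskip
\noindent(I) invisible inclusions exist in $C^{0,\alpha}$ for $\alpha\le1/80$;

\noindent(II) they do not exist for $\alpha>1/3$.
\medskip

We have not determined the critical exponent, and $1/80$ has not been optimized. Statement (II)
compares an unknown body with the homogeneous one. It does not settle whether one plane wave
distinguishes two arbitrary smooth conductivities, and we have not proved its analogue for the
uniformly heated ball.

Our construction needs a reference temperature which depends on one space variable in $G$. It
would be useful to know whether every nonnegative flux without such a symmetry detects every
scalar inclusion. Finally, the proof of Lemma \ref{l1} uses a whole circle of characteristic
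directions. In the plane there are only two, and we do not know whether continuous invisible
conductivities exist there.

\section{Appendix. Proof of claims}

\subsection{Claim \ref{c1}}

Fix $m$, and let the $\vartheta_I$ be independent and uniformly distributed on $[0,2\pi]$. At a
fixed point, each component of the sum consists of $N$ independent terms of mean zero, each
bounded by $7\delta/N$. By Hoeffding's inequality its absolute value exceeds $r$ with probability
at most $2\exp(-Nr^2/(98\delta^2))$. For $r=30\,\delta N^{-1/2}|\log\delta|^{1/2}$ this probability
is at most $2\delta^9$.

The support of $\chi_m$ has a net of mesh $\delta/\lambda$ with at most
$C(\lambda\ell/\delta)^3\le C\delta^{-5}$ points. For small $\delta$, some choice of the phases
makes all components at most $r$ in absolute value on the net. The gradient of the sum is
$O(\lambda\delta)$, so the sum is $O(r+\delta^2)$ on the whole support. Since
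$\delta N^{-1/2}\le\epsilon^{21}$, the claim follows.

\subsection{Claim \ref{c2}}

By scaling we may assume $\lambda=1$. Let $\Phi_t$ be the flow of $V$. Clearly
$|\Phi_t(x)-x|\le a$ for $0\le t\le1$. Gronwall's inequality for the first and second variational
equations gives $|D\Phi_t|\le C$ and $|D^2\Phi_t|\le Ca$. Taylor's formula in $t$ reads
\[
\Phi_1(x)=x+V+\tfrac12(V\cdot\nabla)V
+\tfrac12\int_0^1(1-t)^2\big((V\cdot\nabla)^2V\big)(\Phi_t(x))\,dt .
\]
The derivative of the last term with respect to $x$ is $O(a^3)$.

\subsection{Claim \ref{c3}}

Let $I=(m,j)$ and $J=(m',j')$, so that $j\ne j'$. Write $\xi=\xi_\parallel e_I+\xi_\perp$ with
$\xi_\perp\perp e_I$. The frames at $\ell m$ and $\ell m'$ differ by $O(\epsilon^{21})$. Hence
\begin{align*}
\xi_\parallel&=\mu_I\pm\mu_J+O(\epsilon^{21}),\\
|\xi_\perp|^2-\xi_\parallel^2&=\mp2\mu_I\mu_J\Big(1-\cos\frac{2\pi(j-j')}{8N}\Big)+O(\epsilon^{21}).
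\end{align*}
Since $N^{-2}$ is of order $\epsilon^4$, these numbers have absolute values at least $c/N$ and
$c/N^2$, respectively. For $b=b_\parallel e_I+b_\perp$ the required equations are
\[
\xi_\parallel b_\parallel+\xi_\perp\cdot b_\perp=0,\qquad
\xi_\parallel b_\perp+b_\parallel\xi_\perp=E .
\]
They are solved by
\[
b_\parallel=\frac{E\cdot\xi_\perp}{|\xi_\perp|^2-\xi_\parallel^2},\qquad
b_\perp=\frac{E-b_\parallel\xi_\perp}{\xi_\parallel},
\]
and these formulae give $|b|\le CN^3|E|$.

\subsection{Claim \ref{c4}}

Put $k=\sqrt{k_1k_2}$. Let $Q$ be a rotation by a right angle of a plane containing $P$ and $Z$,
and set $z_\pm=Z\pm kQP$. The two numbers $|z_\pm|^2$ are $k_1+k_2-g\pm2k|P\times Z|$, in some
order. Thus, for vectors in this plane with $P\cdot Z=1$, membership in $\mathcal U$ means that
both are less than $k_1+k_2$. Choose the orientation of $Q$ so that $|z_+|^2\le k_1+k_2-g$.

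Take $b=z_-$ and $\xi=Qz_-=QZ+kP$. Then $b\cdot\xi=0$, $b\cdot P=1$, $\xi\cdot Z=k$ and
$|\xi|=|b|\ge1/|P|\ge c$. The transformed vectors are
\[
P+tQz_-,\qquad Z-tkz_- .
\]
They lie in the same plane and have inner product $1$. The corresponding vector $z_-$ is
unchanged, and $z_+$ becomes $z_+-2tkz_-$. For $|t|\le1$ the squared length of the latter is at
most $k_1+k_2-g+C|t|$. This is less than $k_1+k_2$ when $|t|\le cg$ and $c$ is small.

\end{document}
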